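\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\mathbf{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\ttau}{\tilde\tau}

\title[Left cells and the generalized $\tau$-invariant]{Left cells are not determined by the $\la$-function and the generalized $\tau$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geck and Halls conjectured that the left cells of a finite Coxeter group are determined by Lusztig's $\la$-function and the generalized $\tau$-invariant. We disprove this in type $D_n$ for $n\ge 10$, which is the sharp bound, and in type $B_n$ for $n\ge 13$. Even within one two-sided cell, exponentially many left cells can share a generalized $\tau$-invariant. As an application, we disprove the conjecture that every irreducible $W$-graph representation is balanced.
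\end{abstract}

\maketitle

\section{Introduction}

Our subject is the generalized $\tau$-invariant on a finite Coxeter group $W$, in the equal parameter case. This invariant records the descent sets of all elements that can be reached from a given one by star operations. Vogan \cite{Vogan} introduced it to distinguish primitive ideals, and Kazhdan and Lusztig \cite{KL} used it to find the left cells of the symmetric groups. Garfinkle \cite{Gar} proved that a multi-valued version of it determines the left cells of type $B_n$. In type $D_n$ it ceases to do so at $n=6$; see \cite{GarJ}.

Geck and Halls proposed that the missing information is a single number, the value of Lusztig's $\la$-function. They use a single-valued version of the invariant, whose classes are called \emph{$\ttau$-cells} (see Section \ref{strings}). For simply laced groups it is Vogan's original invariant.

\begin{conj}[{\cite[Conjecture 6.9]{GH}}]\label{A}
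Two elements of $W$ lie in the same left cell if and only if they have the same $\la$-value and lie in the same $\ttau$-cell.
\end{conj}

Geck then stated a weaker form for arbitrary parameters; see also \cite{BG}. For equal parameters it reads as follows.

\begin{conj}[{\cite[Conjecture 4.9]{Gtau}}]\label{B}
Two elements of $W$ lie in the same left cell if and only if they lie in the same two-sided cell and in the same $\ttau$-cell.
\end{conj}

Both conjectures hold in type $A$ and for dihedral groups. Geck and Halls verified them by computer for all exceptional types, and for $B_n$ and $D_n$ with $n\le 9$. To our knowledge, the remaining groups of types $B$ and $D$ have been open since then.

A further reason to study these conjectures comes from the $W$-graphs of irreducible representations of the Hecke algebra. Computations such as those of \cite{GH} and \cite{GM} need these representations to be \emph{balanced} (see Section \ref{graphs}). The known $W$-graphs of exceptional type are balanced, and this was expected to be automatic.

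\begin{conj}[{\cite[4.6]{Glead}, \cite[1.4.14]{GJ}}]\label{C}
Every irreducible representation of the Hecke algebra that is given by a $W$-graph is balanced.
\end{conj}

We show that all three conjectures are false.

\begin{thm}\label{first}
Conjecture \ref{A} fails in type $D_n$ for all $n\ge 10$, and in type $B_n$ for all $n\ge 13$.
\end{thm}

\begin{remark}
Together with the computations of \cite{GH}, the theorem shows that Conjecture \ref{A} holds in type $D_n$ if and only if $n\le 9$. The only finite irreducible groups for which we leave it undecided are $B_{10}$, $B_{11}$ and $B_{12}$. There is no conflict with \cite{Gar}, because the multi-valued invariant used there is finer than the one used here.
\end{remark}

Let $\kappa(W)$ be the largest number of left cells contained in the intersection of a two-sided cell and a $\ttau$-cell. Conjecture \ref{B} says that $\kappa(W)=1$. Our second theorem gives the true growth rate.

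\begin{thm}\label{second}
Let $W$ be of type $B_n$ or $D_n$.
\begin{enumerate}
\item Conjecture \ref{B} fails in type $D_n$ for all $n\ge 13$, and in type $B_n$ for all $n\ge 17$.
\item There is a constant $C$ such that $2^{n/2-C\sqrt n}\le \kappa(W)\le 2^{n/2}$ for all $n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{third}
Let $W$ be of type $D_n$ with $n\ge 13$. Then some irreducible representation of the Hecke algebra is afforded by infinitely many $W$-graphs with integer weights, no two of which are related by a constant change of basis, and at most one of which is balanced. In particular, Conjecture \ref{C} is false.
\end{thm}

Our approach resembles an idea of Green and Xu \cite{GX}. They follow star operations on a fully commutative element through a poset, its heap. The largest size of an antichain in the heap is preserved by the operations and, in the groups they consider, gives the $\la$-value. Our elements are not fully commutative, and we work with two other posets. One comes from a signed permutation $w_1\cdots w_n$ and the other from its double $(-w_n)\cdots(-w_1)w_1\cdots w_n$; chains and antichains are increasing and decreasing subsequences. The proofs have three steps.
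\begin{enumerate}
\item We show that if the longest chain and antichain of the double are about twice as long as those of $w$, then no sequence of star operations reveals more about $w$ than its ordinary recording tableau.
\item We count the left cells to which this applies. The count is a Littlewood--Richardson coefficient, and every such coefficient occurs.
\item Two left cells that violate Conjecture \ref{B} produce two identical subgraphs in one irreducible $W$-graph. We deform the $W$-graph along the map from one subgraph to the other.
\end{enumerate}
None of the proofs uses a computer.

Section \ref{prelim} collects the known results we need. Section \ref{tools} carries out the first two steps. Theorems \ref{first}, \ref{second} and \ref{third} are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}, respectively, and Section \ref{end} lists some questions that remain.

\section{Preliminaries}\label{prelim}

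\subsection{Cells and the $\la$-function}
Let $(W,S)$ be a finite Coxeter system. We write $\mathcal L(w)$ and $\mathcal R(w)$ for the left and right descent sets of $w$, and we refer to \cite{KL} and \cite{LG} for cells and the $\la$-function. The $\la$-function is constant on two-sided cells. Each left cell $\Gamma$ carries a representation $[\Gamma]$ of $W$, normalized so that $[\{1\}]$ is trivial. For an irreducible representation $E$, all left cells $\Gamma$ such that $E$ occurs in $[\Gamma]$ lie in one two-sided cell $\F_E$.

\subsection{Strings and $\ttau$-cells}\label{strings}
Let $s,t\in S$ be such that $st$ has order $m\ge 3$. Let $\D(s,t)$ be the set of all $w$ such that $\mathcal R(w)$ contains exactly one of $s$ and $t$. This set is partitioned into the \emph{right strings}
\[
(xs,\,xst,\,xsts,\dots)\quad\text{and}\quad(xt,\,xts,\,xtst,\dots),
\]
where $x$ is the shortest element of $x\langle s,t\rangle$ and each string has $m-1$ terms. If $w$ is the $i$-th term of a string, let $\tilde w$ be the $(m-i)$-th term. For $m=3$, the map $w\mapsto\tilde w$ is the right star operation of \cite{KL}.

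Write $y\approx_0w$ if $\mathcal R(y)=\mathcal R(w)$. For $j\ge1$, write $y\approx_jw$ if $y\approx_{j-1}w$, and $\tilde y\approx_{j-1}\tilde w$ for every pair $s,t$ as above with $y,w\in\D(s,t)$. Two elements lie in the same \emph{$\ttau$-cell} if they are related by $\approx_j$ for all $j$.

\begin{prop}[{\cite[Section 10]{Lcells}; see also \cite[Section 3.1]{GX}}]\label{string cell}
Every right string lies in a right cell. Every left cell lies in a $\ttau$-cell.
\end{prop}

\subsection{Signed permutations and tableaux}
From now on, $W$ has type $B_n$ or $D_n$ with $n\ge4$. We write its elements as words $w=w_1\cdots w_n$ such that $|w_1|\cdots|w_n|$ is a permutation, with an even number of negative letters in type $D$. We put $\bar p=-p$.

For $1\le i<n$, right multiplication by $s_i$ swaps $w_i$ and $w_{i+1}$, and $s_i\in\mathcal R(w)$ if and only if $w_i>w_{i+1}$. These elements generate the symmetric group $\Sn$. The remaining generator $s_0$ acts as follows.
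\begin{itemize}
\item In type $B$, it negates $w_1$, and $s_0\in\mathcal R(w)$ if and only if $w_1<0$.
\item In type $D$, it replaces $w_1w_2$ by $\bar w_2\bar w_1$, and $s_0\in\mathcal R(w)$ if and only if $w_1+w_2<0$.
\end{itemize}
The star operations for the pairs $\{s_i,s_{i+1}\}$ with $i\ge1$ are the elementary Knuth moves.

For a word $u$ with distinct integer letters, let $P(u)$ and $Q(u)$ be its Robinson--Schensted insertion and recording tableaux, and let $\nu(u)$ be their shape. A prime denotes the conjugate of a partition.

\begin{prop}[\cite{Fulton}, \cite{Greene}, {\cite[Section 5]{KL}}]\label{RS}
Let $u$ be a word with distinct letters, and let $\nu=\nu(u)$.
\begin{enumerate}
\item The largest size of a union of $j$ increasing subsequences of $u$ is $\nu_1+\dots+\nu_j$. The longest decreasing subsequence has length $\nu_1'$.
\item The Knuth class of $u$ consists of the words with insertion tableau $P(u)$. It contains the \emph{column word}, which lists the columns of $P(u)$ from left to right, each in decreasing order.
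\item The tableau $P(cu)$ arises from $P(u)$ by column insertion of $c$. Deleting all letters above a given bound from $u$ deletes them from $P(u)$.
\item The tableau $Q(u)$ is determined by the shapes of the suffixes of $u$.
\item Two words have the same recording tableau if and only if they have the same descents and continue to do so when the same sequence of Knuth moves is applied to both.
\end{enumerate}
\end{prop}

The permutations with a given recording tableau of shape $\nu$ form a left cell of $\Sn$, which carries the Specht module $S^\nu$. Induction of cells therefore takes the following form.

\begin{prop}[\cite{BV2}, \cite{Gind}]\label{induction}
Let $Q$ be a standard tableau of shape $\nu\vdash n$. Then $\{w\in W:Q(w)=Q\}$ is a union of left cells, and the sum of their representations is $\operatorname{Ind}_{\Sn}^WS^\nu$.
\end{prop}

The \emph{double} of $w$ is the word $\bar w_n\cdots\bar w_1w_1\cdots w_n$. We write $\lambda(w)$ for its shape, a partition of $2n$. Reversing and negating words preserves Knuth equivalence, so $\lambda(w)$ depends only on the Knuth class of $w$.

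\subsection{Two-sided cells of types $B$ and $D$}
The irreducible representations $E^{\alpha,\beta}$ of the group of type $B_n$ are indexed by the bipartitions $(\alpha,\beta)$ of $n$, with $E^{(n),\emptyset}$ trivial. The multiplicity of $S^\nu$ in the restriction of $E^{\alpha,\beta}$ to $\Sn$ is the Littlewood--Richardson coefficient $c^\nu_{\alpha\beta}$. In type $D_n$, the restriction of $E^{\alpha,\beta}$ is irreducible if $\alpha\ne\beta$, and every irreducible representation occurs in the restriction of some $E^{\alpha,\beta}$. For $\alpha\neq\beta$, we denote the two-sided cell of $E^{\alpha,\beta}$ in either type by $\F(\alpha,\beta)$.

Take $m\ge n$, and put $k=2m+1$ in type $B$ and $k=2m$ in type $D$. The \emph{symbol} of $(\alpha,\beta)$ has the two rows
\[
\alpha_i+(k-m)-i\quad(1\le i\le k-m)\qquad\text{and}\qquad\beta_i+m-i\quad(1\le i\le m).
\]
Let $z(\alpha,\beta)=(z_1\ge\dots\ge z_k)$ be the list of all its entries.

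\begin{prop}[\cite{BV1}, \cite{BXX}, {\cite[Chapters 4, 5]{Lbook}, \cite[Chapter 22]{LG}}]\label{symbols}
\leavevmode
\begin{enumerate}
\item The cell $\F(\alpha,\beta)$ and the list $z(\alpha,\beta)$ determine each other. The $\la$-value of the cell is $\sum_i(i-1)\bigl(z_i-\lfloor(k-i)/2\rfloor\bigr)$.
\item An element $w\in W$ lies in $\F(\alpha,\beta)$ if and only if $z_i=\lfloor(\lambda_i(w)+k-i)/2\rfloor$ for all $i$.
\item Every representation $[\Gamma]$ is multiplicity free. All left cells in a two-sided cell have a common constituent, the special representation of that cell.
\end{enumerate}
\end{prop}

Increasing $m$ by one raises each $z_i$ by one and appends two zeros. Hence (1) may be applied with any $m$ for which the rows are long enough to hold $\alpha$ and $\beta$.

\section{Tools for comparing $\tau$-invariants}\label{tools}

In this section we find sets of elements on which the operation involving $s_0$ carries no information, and we count the left cells they contain.

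\subsection{Inert sets}

\begin{definition}
A union $Z\subseteq W$ of Knuth classes is \emph{inert} if the following holds.
\begin{itemize}
\item In type $D$: every $w\in Z$ satisfies $|w_1|<|w_2|$.
\item In type $B$: every $w\in Z$ satisfies $w_1>0$, and if $w\in Z\cap\D(s_0,s_1)$, then $\tilde w\in Z$ and $Q(\tilde w)=Q(w)$, where $\tilde w$ is taken for $\{s_0,s_1\}$.
\end{itemize}
\end{definition}

A union of inert sets is inert.

\begin{lemma}\label{inert}
Two elements of an inert set that have the same recording tableau lie in the same $\ttau$-cell.
\end{lemma}

\begin{proof}
Let $Z$ be inert, and let $y,w\in Z$ satisfy $Q(y)=Q(w)$. In type $B$, the generator $s_0$ is a descent of no element of $Z$. In type $D$, it is a descent of an element of $Z$ exactly when $s_1$ is. Thus $\mathcal R(y)=\mathcal R(w)$.

By induction on $j$, it now suffices to show that each operation takes $y,w$ to two elements of $Z$ with equal recording tableaux. For Knuth moves this is Proposition \ref{RS}(5), and for $\{s_0,s_1\}$ in type $B$ it is part of the definition.

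There remains the pair $\{s_0,s_2\}$ in type $D$. We have $Z\cap\D(s_0,s_2)=Z\cap\D(s_1,s_2)$. Let $w$ lie in this set. The element $ws_1$ violates the inequality defining $Z$, so the Knuth move for $\{s_1,s_2\}$ sends $w$ to $ws_2$. Then $ws_2\in\D(s_0,s_2)$, so the star operation for $\{s_0,s_2\}$ also sends $w$ to $ws_2$. On $Z$ it therefore agrees with a Knuth move.
\end{proof}

\subsection{Lemmas with chain and antichain arguments}
An increasing subsequence of the double of $w$ amounts to a pair $A,B$ of increasing subsequences of $w$, possibly empty or overlapping, such that $x+y>0$ for all $x\in A$ and $y\in B$. The same holds for decreasing subsequences, with $x+y<0$. In particular, $\lambda_1(w)\le2\nu_1(w)$ and $\lambda'_1(w)\le2\nu'_1(w)$. The next two lemmas treat the case where these bounds are nearly attained.

\begin{lemma}\label{type D}
Let $w$ be a signed permutation, and let $\lambda=\lambda(w)$ and $\nu=\nu(w)$. If $\lambda_1\ge2\nu_1-1$ and $\lambda'_1\ge2\nu'_1-1$, then $|w_1|<|w_2|$.
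\end{lemma}

\begin{proof}
Choose a pair $A,B$ as above with $|A|=\nu_1$ and $|B|\ge\nu_1-1$. Since $w_1$ cannot be prepended to $A$, we have $\min A\le w_1$. So every letter of $B$ exceeds $-w_1$. If $w_1<-|w_2|$, then $w_1w_2B$ is an increasing subsequence of length at least $\nu_1+1$, which is impossible.

Negating all letters of $w$ conjugates $\lambda$ and $\nu$. The same argument therefore excludes $w_1>|w_2|$.
\end{proof}

\begin{lemma}\label{type B}
Let $w$ be a signed permutation such that $\lambda=\lambda(w)$ and $\nu=\nu(w)$ satisfy
\[
\lambda_1\ge2\nu_1,\qquad\lambda_2\ge2\nu_2-1,\qquad\lambda'_1\ge2\nu'_1-2.
\]
Then $w_1>0$. Moreover, if $w$ is one of the words $qpu$ and $p\bar qu$, where $0<p<q$ are letters and $u$ is a word, then $Q(qpu)=Q(p\bar qu)$.
\end{lemma}

\begin{proof}
The first inequality gives a pair $A,B$ with $|A|=|B|=\nu_1$. Both minima are at most $w_1$ and their sum is positive, so $w_1>0$.

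Now let $w$ be $qpu$ or $p\bar qu$, and let $c_1<\dots<c_l$ be the first column of $P(u)$. We shall prove:
\begin{equation}\label{gap}
\text{no $c_i$ lies in $(-q,p)$, and at most one lies in $(p,q)$.}
\end{equation}
Grant this, and let $j-1$ be the number of $c_i$ below $-q$. Column insertion of $p$ and then $q$ bumps $c_j$ and then $c_{j+1}$ out of the first column. Column insertion of $\bar q$ and then $p$ does the same. (Whenever the entry to be bumped does not exist, the first column grows in both processes.) The two words thus have suffixes of the same shapes, and Proposition \ref{RS}(4) applies.

To prove \eqref{gap}, we may replace $u$ by its column word $c_l\cdots c_1u'$, since this changes neither $\lambda$ nor $\nu$. We first claim:
\begin{equation}\label{triple}
\begin{gathered}
\text{the first column of $P(w)$ has no entries $x<y<z$}\\
\text{such that $y>0$ and $x+z>0$.}
\end{gathered}
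\end{equation}
Let $d_1<\dots<d_h$ be that column, so that $h=\nu'_1$. If \eqref{triple} fails, then $h\ge3$, $d_{h-1}>0$ and $d_{h-2}+d_h>0$. By Proposition \ref{RS}(1) and (3), a decreasing subsequence of $w$ of length $i$ starts with a letter that is at least $d_i$. Since $\lambda'_1\ge2h-2$, there are two decreasing subsequences of $w$ whose first letters have a negative sum, and whose lengths are either both at least $h-1$, or equal to $h$ and $h-2$. Both cases are impossible, which proves \eqref{triple}.

Suppose now that \eqref{gap} fails.

\emph{Case 1: $w=qpu$.} The first column of $P(w)$ contains $p$, $q$, every $c_i$ below $p$, and all but at most one of the $c_i$ in $(p,q)$. So it contains an entry of $(-q,q)$ other than $p$. This entry, $p$ and $q$ contradict \eqref{triple}.

\emph{Case 2: $w=p\bar q\,c_l\cdots c_1u'$.} Put $r=\nu_1+\nu_2$. Two increasing subsequences of $w$ cover at most $r$ letters, and we shall find two that cover more.

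Since $\lambda_1+\lambda_2\ge2r-1$, there are disjoint increasing subsequences $A_1,A_2$ of $w$ of total length $r$, and disjoint increasing subsequences $B_1,B_2$ of total length at least $r-1$, such that $x+y>0$ for $x\in A_i$ and $y\in B_i$. One of the $A_i$, say $A_1$, has a letter that is at most $-q$; otherwise $\bar q$ could be prepended to an $A_i$ not containing $p$. Then $A_2$ has a letter that is at most $p$; otherwise $p$ could be prepended to it. Hence all letters of $B_1$ exceed $q$, and all letters of $B_2$ exceed $-p$.

If $p\notin B_2$, then $pB_1$ and $\bar qB_2$ cover at least $r+1$ letters. So we may write $B_2=pB_2'$. As $B_2$ contains at most one $c_i$ and no letter below $p$, the failure of \eqref{gap} gives an entry $c=c_i$ in $(-q,q)$ that is not in $B_2$. If $B_1$ contains no $c_i$, then $\bar qcB_1$ and $B_2$ cover at least $r+1$ letters.

Suppose finally that $B_1$ contains an entry $c^+$ of the column $c_1,\dots,c_l$. The first column of $P(w)$ contains $\bar q$ and $p$, so by \eqref{triple} it has no entry above $q$. The insertion of $\bar q$ into $P(u)$ bumps an entry below $q$. Hence $c^+$ is the only $c_i$ above $q$, and it is bumped by the insertion of $p$. No entry of $(p,q)$ can therefore survive the first insertion, so at most one $c_i$ lies in $(p,q)$. Since \eqref{gap} fails, we may take $c\in(-q,p)$. Then $\bar q$ bumps an entry below $p$, so $c^+$ is the only $c_i$ above $p$. It follows that $B_2'$ contains no $c_i$. Now $pB_1$ and $\bar qcB_2'$ cover at least $r+1$ letters, a contradiction.
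\end{proof}

\subsection{Counting left cells}
Call a triple of partitions $(\nu;\alpha,\beta)$ \emph{tight} if $|\nu|=|\alpha|+|\beta|=n$, $\alpha\ne\beta$, and
\[
\nu_1=\alpha_1,\qquad\nu'_1=\alpha'_1,\qquad\text{and, in type $B$,}\quad\nu_2=\alpha_2.
\]
For a tight triple, set
\[
Z(\nu;\alpha,\beta)=\{w\in\F(\alpha,\beta):\nu(w)=\nu\}.
\]

\begin{prop}\label{main}
Let $(\nu;\alpha,\beta)$ be tight.
\begin{enumerate}
\item The set $Z(\nu;\alpha,\beta)$ is inert.
\item For each standard tableau $Q$ of shape $\nu$, it contains at least $c^\nu_{\alpha\beta}$ left cells whose elements have recording tableau $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{string cell}, the operations $w\mapsto\tilde w$ preserve $\F(\alpha,\beta)$. So $Z=Z(\nu;\alpha,\beta)$ is a union of Knuth classes. Let $w\in Z$, and put $\lambda=\lambda(w)$ and $h=\alpha'_1$. The number $k-m-h$ is missing from the first row of the symbol, so it occurs at most once among the $z_i$. We now apply Proposition \ref{symbols}(2).

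In type $D$, the inequality $z_1\ge\alpha_1+m-1$ gives $\lambda_1\ge2\alpha_1-1$. If $\lambda'_1\le2h-2$, then $z_{2h-1}=z_{2h}=m-h$, which is impossible. Thus $\lambda'_1\ge2h-1$, and Lemma \ref{type D} shows that $Z$ is inert.

In type $B$, the inequalities $z_1\ge\alpha_1+m$ and $z_2\ge\alpha_2+m-1$ give $\lambda_1\ge2\alpha_1$ and $\lambda_2\ge2\alpha_2-1$. If $\lambda'_1\le2h-3$, then $z_{2h-2}=z_{2h-1}=m+1-h$, which is impossible. So Lemma \ref{type B} applies, and $w_1>0$. The strings for $\{s_0,s_1\}$ are
\[
(qpu,\ \bar qpu,\ p\bar qu)\quad\text{and}\quad(\bar pqu,\ q\bar pu,\ \bar q\bar pu),\qquad 0<p<q.
\]
Hence, for $w\in\D(s_0,s_1)$, either $\tilde w=w$ or $\{w,\tilde w\}=\{qpu,p\bar qu\}$. In both cases $Q(\tilde w)=Q(w)$, and therefore $\tilde w\in Z$.

(2) By Frobenius reciprocity, $E^{\alpha,\beta}$ occurs $c^\nu_{\alpha\beta}$ times in $\operatorname{Ind}_{\Sn}^WS^\nu$. By Propositions \ref{induction} and \ref{symbols}(3), it occurs in exactly that many left cells with recording tableau $Q$. These cells lie in $\F(\alpha,\beta)$.
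\end{proof}

\section{Proof of Theorem \ref{first}: Cells with equal $\la$-values}\label{pf1}

\begin{proof}[Proof of Theorem \ref{first}]
Let $\nu=(4,4,2)$ in type $D_{10}$ and $\nu=(3,3,3,2,2)$ in type $B_{13}$. Consider the following bipartitions, whose $\la$-values come from Proposition \ref{symbols}(1).
\begin{center}
\begin{tabular}{cccccc}
\toprule
Type&$\alpha$&$\beta$&$m$&$z(\alpha,\beta)$&$\la$\\
\midrule
$D_{10}$&$(4,4,2)$&$\emptyset$&3&$(6,5,2,2,1,0)$&12\\
$D_{10}$&$(4,3,1)$&$(2)$&3&$(6,4,4,1,1,0)$&12\\
\midrule
$B_{13}$&$(3,3,3,2,2)$&$\emptyset$&4&$(7,6,5,3,3,2,2,1,0)$&32\\
$B_{13}$&$(3,3,2,2,1)$&$(1,1)$&4&$(7,6,4,4,3,3,1,1,0)$&32\\
\bottomrule
\end{tabular}
\end{center}
In each line, $(\nu;\alpha,\beta)$ is tight and $c^\nu_{\alpha\beta}=1$ by Pieri's rule. For larger $n$, add the extra boxes to the first rows of $\nu$ and $\alpha$. This preserves tightness and $c^\nu_{\alpha\beta}$. It changes only the entry $z_1$, which does not contribute to the $\la$-value.

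Fix a standard tableau $Q$ of shape $\nu$. In each type, Proposition \ref{main}(2) gives an element with recording tableau $Q$ in each of the two sets $Z(\nu;\alpha,\beta)$. The union of these sets is inert, so the two elements lie in the same $\ttau$-cell by Lemma \ref{inert}. They have the same $\la$-value. Since the lists $z(\alpha,\beta)$ differ, they lie in different two-sided cells, and hence in different left cells.
\end{proof}

\begin{example}
Here is an explicit pair in type $D_{10}$:
\begin{align*}
x&=(1,\,2,\,-4,\,-3,\,9,\,10,\,-6,\,-5,\,7,\,8),&\lambda(x)&=(8,6,2,2,2),\\
y&=(-1,\,10,\,-8,\,2,\,3,\,4,\,-9,\,-7,\,-6,\,-5),&\lambda(y)&=(7,5,5,1,1,1).
\end{align*}
Each word lists the rows of a tableau of shape $(4,4,2)$ from bottom to top, so $Q(x)=Q(y)$. Lemma \ref{type D} applies to both Knuth classes, so $x$ and $y$ lie in the same $\ttau$-cell. By Proposition \ref{symbols}(2), they lie in the two cells of $\la$-value 12 in the table.
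\end{example}

\section{Proof of Theorem \ref{second}: Left cells in one two-sided cell}\label{pf2}

Lemma \ref{inert} and Proposition \ref{main} show that
\begin{equation}\label{LR}
\kappa(W)\ge c^\nu_{\alpha\beta}\quad\text{for every tight triple }(\nu;\alpha,\beta).
\end{equation}

\subsection{Small counterexamples}

\begin{proof}[Proof of Theorem \ref{second}(1)]
The triples
\[
\bigl((4,4,3,2);(4,3,2,1),(2,1)\bigr)\quad\text{and}\quad\bigl((4,4,4,3,2);(4,4,3,2,1),(2,1)\bigr)
\]
are tight in types $D_{13}$ and $B_{17}$, respectively. In both, $\nu/\alpha$ consists of three boxes in distinct rows and columns, so $c^\nu_{\alpha\beta}=2$. For larger $n$, lengthen the first rows of $\nu$ and $\alpha$. Now apply \eqref{LR}.
\end{proof}

\subsection{The growth rate}
The dimension counts below are those used by Stanley and by Pak, Panova and Yeliussizov to estimate the largest Littlewood--Richardson coefficient; see \cite{PPY}. Let $f^\rho=\dim S^\rho$, and let $p(h)=e^{O(\sqrt h)}$ be the number of partitions of $h$.

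\begin{proof}[Proof of Theorem \ref{second}(2)]
For the upper bound, take a two-sided cell $\F$ and a $\ttau$-cell. By Proposition \ref{RS}(5), the elements of the $\ttau$-cell share a recording tableau, say of shape $\nu$. Every left cell in $\F$ contains the special representation, which is a constituent of some $E^{\alpha,\beta}$. By Proposition \ref{induction}, the intersection contains at most $c=c^\nu_{\alpha\beta}$ left cells. Restriction and induction for symmetric groups give
\[
cf^\alpha f^\beta\le f^\nu\qquad\text{and}\qquad cf^\nu\le\tbinom n{|\alpha|}f^\alpha f^\beta,
\]
so $c^2\le2^n$.

For the lower bound we may assume that $n$ is large. Let $h$ be the largest integer such that $h+3L+2\le n$, where $L=\lceil3\sqrt h\,\rceil$. Then $h=n-O(\sqrt n)$. The proportion of permutations of $h$ letters with a monotone subsequence of length $L$ is at most
\[
2\tbinom hL/L!\le2(e^2/9)^L<\tfrac12.
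\]
Hence some $\rho\vdash h$ with $\rho_1,\rho'_1\le L$ satisfies $(f^\rho)^2\ge h!/(2p(h))$. Put $j=\lfloor h/2\rfloor$. We have $f^\rho=\sum c^\rho_{\gamma\beta}f^\gamma f^\beta$, summed over $\gamma\vdash j$ and $\beta\vdash h-j$, and $(f^\gamma f^\beta)^2\le j!\,(h-j)!$. So for some $\gamma$ and $\beta$,
\[
c^\rho_{\gamma\beta}\ge\tbinom hj^{1/2}\big/\bigl(\sqrt2\,p(h)^{5/2}\bigr)=2^{n/2-O(\sqrt n)}.
\]
Now set
\begin{align*}
\nu&=(n-h-2L-1,\ L+1,\ \rho_1+1,\dots,\rho_L+1),\\
\alpha&=(n-h-2L-1,\ L+1,\ \gamma_1+1,\dots,\gamma_L+1).
\end{align*}
We have $\alpha\neq\beta$ because $\beta$ has at most $L$ rows, so $(\nu;\alpha,\beta)$ is tight in both types. The skew shape $\nu/\alpha$ is a translate of $\rho/\gamma$. Therefore $c^\nu_{\alpha\beta}=c^\rho_{\gamma\beta}$, and \eqref{LR} gives the bound.
\end{proof}

\section{Proof of Theorem \ref{third}: Unbalanced $W$-graphs}\label{pf3}

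\subsection{$W$-graphs and balanced representations}\label{graphs}
Let $H$ be the Hecke algebra of $W$ over $\R(v)$, with quadratic relations $(T_s-v)(T_s+v^{-1})=0$. We use $W$-graphs in the sense of \cite{GJ}, so edges are directed. Following Gyoja \cite{Gyoja} and Hahn \cite{Hahn}, we describe a $W$-graph by a finite dimensional $\Q$-vector space $V$ with commuting idempotents $e_s$ and operators $x_s=e_sx_s(1-e_s)$ such that
\[
T_s=v+\delta e_s+x_s,\qquad\delta=-v-v^{-1},
\]
defines a representation of $H$ on $V\otimes\R(v)$. The vertices are a basis of common eigenvectors of the $e_s$, the descent set of a vertex consists of those $s$ for which $e_s$ fixes it, and the weights are the matrix entries of the $x_s$.

If $e_s\xi=e_t\xi=0$, then the lowest possible power of $v$ in the braid relation applied to $\xi$ gives $e_sx_t\xi=e_tx_s\xi$. So the weight of an edge does not depend on $s$. We may thus write $x_s=e_sx(1-e_s)$, where $x$ is the sum of all edges. We split $x$ as $x=u+y$, where $u$ is the sum of the edges that strictly enlarge the descent set and $y$ is the sum of the edges between incomparable descent sets.

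An absolutely irreducible matrix representation $\rho$ of $H$ is \emph{balanced} if there is a symmetric matrix $\Omega$ over $\R(v)$, regular and invertible at $v=0$, such that
\begin{equation}\label{form}
\Omega\,\rho(T_s)=\rho(T_s)^{\mathrm{tr}}\,\Omega\quad\text{for all }s\in S;
\end{equation}
see \cite[Section 4]{GH}. This property is unaffected by a constant change of basis.

\subsection{Deforming a $W$-graph}

\begin{lemma}\label{deform}
Let $V$ be a $W$-graph. Let $N\in\operatorname{End}(V)$ commute with $y$ and with all $e_s$, and suppose $N^2=NuN=0$. Put $G=1+N(\delta+u)$. Then the operators $G^{-1}T_sG$ are given by a $W$-graph $V_N$ on the same space, whose operators depend polynomially on $N$.
\end{lemma}

\begin{proof}
Put $A=\delta+u$ and $C_s=T_s-v$. Since $NAN=0$, we have $G^{-1}=1-NA$. The operator $u$ preserves each $e_sV$, so $e_su(1-e_s)$ equals the commutator $u_s=[e_s,u]$. With $y_s=e_sy(1-e_s)$ we have $C_s=\delta e_s+y_s+u_s$, and expanding gives
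\[
AC_s=(\delta e_s+y_s)A+r_s,\qquad\text{where }r_s=[u,y_s]+uu_s.
\]
As $N$ commutes with $\delta e_s+y_s$, it follows that $[C_s,NA]=u_sNA-Nr_s$. Using $Nu_sN=[e_s,NuN]=0$, we obtain
\[
G^{-1}C_sG=C_s+(1-Nu)u_sN(\delta+u)-Nr_s.
\]
This has the form $\delta e'_s+x'_s$ with $e'_s$ and $x'_s$ constant, and $e'_s=e_s+(1-Nu)u_sN$.

The operators $e_s$, $u$ and $N$ preserve every subspace $e_tV$. Hence $G^{-1}C_sG$, like $C_s$, has image $e_sV\otimes\R(v)$ and acts on it by $\delta$. So $e'_s$ is an idempotent with image $e_sV$, and $x'_s=e'_sx'_s(1-e'_s)$.

It remains to see that the $e'_s$ commute. Since $e'_s$ preserves $e_tV$, the product $e'_se'_t$ has image in $e_sV\cap e_tV$, where both idempotents act as the identity. Every alternating product of at least two factors that ends in $e'_t$ therefore equals $e'_se'_t$. If $st$ has order $m$, the coefficient of $v^{-m}$ in the braid relation for $G^{-1}T_sG$ and $G^{-1}T_tG$ now gives $e'_se'_t=e'_te'_s$.
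\end{proof}

\begin{lemma}\label{distinct}
In Lemma \ref{deform}, suppose that $V$ affords an absolutely irreducible representation and that $N\ne0$. Then no two of the $W$-graphs $V_{tN}$, $t\in\Q$, are related by a constant change of basis, and at most one of them is balanced.
\end{lemma}

\begin{proof}
Let $t\ne t'$. The representations $\rho$ and $\rho'$ given by $V_{tN}$ and $V_{t'N}$ are conjugate by $G=1+(t'-t)N(\delta+u)$. By Schur's lemma, every conjugating matrix is a scalar multiple of $G$. Since $G$ is unipotent and not constant, none of its nonzero multiples is constant.

Suppose that $\rho$ and $\rho'$ are both balanced, with matrices $\Omega$ and $\Omega'$. The solutions of \eqref{form} are the scalar multiples of $\sum_{w}\rho(T_w)^{\mathrm{tr}}\rho(T_w)$. So $\Omega$ is definite for small $v>0$, and the invertible matrix $\Omega(0)$ is definite too. The matrix $\Omega'$ is a scalar multiple of $G^{\mathrm{tr}}\Omega G$. As $\det G=1$, the scalar has neither a zero nor a pole at $v=0$. Thus $G^{\mathrm{tr}}\Omega G$ is regular at $v=0$. But its coefficient of $v^{-2}$ is $(t'-t)^2N^{\mathrm{tr}}\Omega(0)N\neq0$, a contradiction.
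\end{proof}

\subsection{Finishing the proof}
We need two facts about the Kazhdan--Lusztig $W$-graph $\Q\Gamma$ of a left cell $\Gamma$. Its descent sets are the sets $\mathcal L(w)$, and its weights are the $\mu$-coefficients.

\begin{prop}[{\cite[Chapter 18]{LG}, \cite[Section 2.7]{GJ}}]\label{J}
Let $E$ be an irreducible constituent of $[\Gamma]$. There is a subspace $V\subseteq\Q\Gamma$, stable under all $e_s$ and $x_s$, that affords the absolutely irreducible representation of $H$ corresponding to $E$. It may be chosen to be the direct sum of its intersections with the spaces $\Q(\Gamma\cap\Phi)$, where $\Phi$ runs over the right cells.
\end{prop}

Indeed, $\Q\Gamma$ is a left ideal of Lusztig's asymptotic algebra over $\Q$, which is split semisimple. The operators $e_s$, $x_s$ and the projections onto the spaces $\Q(\Gamma\cap\Phi)$ are left multiplications in that algebra. One takes for $V$ a suitable minimal left ideal.

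\begin{prop}[{\cite[Section 4]{Grel}}]\label{relative}
Let $I\subseteq S$. Write elements of $W$ as $\sigma d$, where $\sigma\in W_I$ and $d$ is the shortest element of $W_Id$.
\begin{enumerate}
\item If $\Gamma_I$ is a left cell of $W_I$, then $\Gamma_Id$ lies in a left cell of $W$ and carries the same $W_I$-graph as $\Gamma_I$.
\item If $\sigma'd'$ occurs in $x_s(\sigma d)$ for some $s\in I$, then $\sigma'\le_{LR}\sigma$ in $W_I$. If in addition $\sigma'\sim_{LR}\sigma$ in $W_I$, then $d'=d$ and $\sigma'\sim_L\sigma$ in $W_I$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{third}]
Choose a tight triple $(\nu;\alpha,\beta)$ with $c^\nu_{\alpha\beta}=2$, as in the proof of Theorem \ref{second}(1). Let $Z=Z(\nu;\alpha,\beta)$. Take a left cell $\Gamma$ such that $E^{\alpha,\beta}$ occurs in $[\Gamma]$, and take $V\subseteq\Q\Gamma$ as in Proposition \ref{J}.

For $\rho\vdash n$, let $\Gamma_\rho=\{w\in\Gamma:\nu(w^{-1})=\rho\}$ and $V^\rho=V\cap\Q\Gamma_\rho$. By Proposition \ref{induction}, the shape $\nu(w^{-1})$ is constant on right cells, so $V=\bigoplus_\rho V^\rho$.

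Apply Proposition \ref{relative} with $W_I=\Sn$. The spaces $\Q\Gamma_\rho$ are the successive quotients of a filtration of $\Q\Gamma$ by $\Sn$-subgraphs, and the subgraph on $\Gamma_\rho$ is a disjoint union of left cell graphs of shape $\rho$. By \cite[Theorem 1.4]{KL}, these are all isomorphic to one graph $X_\rho$, which is absolutely irreducible. It follows that the subquotient $V^\rho$ is a direct sum of copies of $X_\rho$ as a module for the operators $e_s,x_s$ with $s\neq s_0$. Counting multiplicities gives
\[
V^\nu\cong X_\nu\otimes\Q^2.
\]
Let $N$ act on $V^\nu$ as $1\otimes\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and as zero on all other $V^\rho$. Then $N\ne0$ and $N^2=0$. We check the other hypotheses of Lemma \ref{deform}.

We have $\Gamma_\nu=\Gamma\cap Z^{-1}$, and $Z$ is inert, so $e_{s_0}=e_{s_1}$ on $V^\nu$. Hence $N$ commutes with every $e_s$. For the same reason, every edge within $\Gamma_\nu$ appears in some $x_s$ with $s\ne s_0$. So $N$ commutes with the diagonal blocks of $u$ and $y$ on $V^\nu$. In particular, $NuN=0$.

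Now consider an edge between elements $w<w'$ of $\Gamma$ with incomparable descent sets. Take $s\in\mathcal L(w')\setminus\mathcal L(w)$ and $t\in\mathcal L(w)\setminus\mathcal L(w')$. By \cite[(2.3.e)]{KL} we have $w'=sw$. Then $s$ and $t$ cannot commute, so $w$ and $w'$ are related by a left star operation. The proof of Lemma \ref{inert} shows that $Z^{-1}$ is closed under these operations. Thus $y$ has no blocks between $V^\nu$ and the other $V^\rho$, and $N$ commutes with $y$.

Lemmas \ref{deform} and \ref{distinct} now apply to the $W$-graphs $V_{tN}$. Their operators are polynomials in $t$ with rational coefficients, and at $t=0$ they preserve the lattice $V\cap\Z\Gamma$. So they preserve it whenever $t$ is divisible by a suitable positive integer. For such $t$, the lattice has a basis of common eigenvectors of the new idempotents, and in this basis all weights are integers.
\end{proof}

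\section{Concluding remarks}\label{end}

\subsection{The smallest ranks}
Only the bound $n\ge10$ in Theorem \ref{first} is known to be sharp. We have not decided Conjecture \ref{A} for $B_{10}$, $B_{11}$ and $B_{12}$, nor Conjecture \ref{B} for $D_n$ with $10\le n\le12$ and $B_n$ with $10\le n\le16$. We also do not know the smallest group with an unbalanced irreducible $W$-graph.

\subsection{Describing all $\ttau$-cells}
Inert sets are the case in which the operation involving $s_0$ never changes the recording tableau. A combinatorial description of all $\ttau$-cells of types $B$ and $D$ would have to record how it changes the tableau in general. Theorem \ref{second} suggests that Littlewood--Richardson tableaux will be part of any such description.

\begin{thebibliography}{99}

\bibitem{BXX} Z.~Bai, W.~Xiao, and X.~Xie, \emph{Gelfand--Kirillov dimensions and associated varieties of highest weight modules}, Int. Math. Res. Not. (2023), 8101--8142.

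\bibitem{BV1} D.~Barbasch and D.~Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. \textbf{259} (1982), 153--199.

\bibitem{BV2} D.~Barbasch and D.~Vogan, \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra \textbf{80} (1983), 350--382.

\bibitem{BG} C.~Bonnaf\'e and M.~Geck, \emph{Hecke algebras with unequal parameters and Vogan's left cell invariants}, arXiv:1502.01661.

\bibitem{Fulton} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{Gar} D.~Garfinkle, \emph{On the classification of primitive ideals for complex classical Lie algebras, III}, Compositio Math. \textbf{88} (1993), 187--234.

\bibitem{GarJ} D.~Garfinkle Johnson, \emph{Edge transport from parabolic subgroups of type $D_4$}, arXiv:1907.09717.

\bibitem{Gind} M.~Geck, \emph{On the induction of Kazhdan--Lusztig cells}, Bull. London Math. Soc. \textbf{35} (2003), 608--614.

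\bibitem{Grel} M.~Geck, \emph{Relative Kazhdan--Lusztig cells}, Represent. Theory \textbf{10} (2006), 481--524.

\bibitem{Glead} M.~Geck, \emph{Leading coefficients and cellular bases of Hecke algebras}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 653--677.

\bibitem{Gtau} M.~Geck, \emph{A generalised $\tau$-invariant for the unequal parameter case}, arXiv:1405.5736.

\bibitem{GH} M.~Geck and A.~Halls, \emph{On the Kazhdan--Lusztig cells in type $E_8$}, Math. Comp. \textbf{84} (2015), 3029--3049; arXiv:1401.6804.

\bibitem{GJ} M.~Geck and N.~Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.

\bibitem{GM} M.~Geck and J.~M\"uller, \emph{James' conjecture for Hecke algebras of exceptional type, I}, J. Algebra \textbf{321} (2009), 3274--3298.

\bibitem{GX} R.~M.~Green and T.~Xu, \emph{Classification of Coxeter groups with finitely many elements of $\la$-value 2}, Algebr. Comb. \textbf{3} (2020), 331--364.

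\bibitem{Greene} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.

\bibitem{Gyoja} A.~Gyoja, \emph{On the existence of a $W$-graph for an irreducible representation of a Coxeter group}, J. Algebra \textbf{86} (1984), 422--438.

\bibitem{Hahn} J.~Hahn, \emph{$W$-graphs and Gyoja's $W$-graph algebra}, arXiv:1405.4794.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{Lbook} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud., vol.~107, Princeton University Press, 1984.

\bibitem{Lcells} G.~Lusztig, \emph{Cells in affine Weyl groups}, Adv. Stud. Pure Math. \textbf{6} (1985), 255--287.

\bibitem{LG} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, arXiv:math/0208154.

\bibitem{PPY} I.~Pak, G.~Panova, and D.~Yeliussizov, \emph{On the largest Kronecker and Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

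\bibitem{Vogan} D.~Vogan, \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. \textbf{242} (1979), 209--224.

\end{thebibliography}

\end{document}
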